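# Very free curves over local fields by partial fractions

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Fix a field $K$, a smooth proper $K$-variety $X$ and a point $x\in X(K)$. Even when $X_{\bar K}$ has many rational curves through $x$, it is not clear that any of them is defined over $K$. Kollár [Ko2] produced such curves over local fields and deduced that rationally connected varieties over these fields have finitely many $R$-equivalence classes. This note gives a more elementary proof of his existence theorem.

*Definition* 1.1. A morphism $f:\mathbb P^1\to X$ is a *very free curve* if $f^*T_X$ is ample, that is, $f^*T_X\cong\bigoplus\mathcal O(d_i)$ with all $d_i\ge1$. A smooth proper irreducible variety over an algebraically closed field is *separably rationally connected* if it contains a very free curve.

*Definition* 1.2. A field $k$ is *large* if every $k$-curve with a smooth $k$-point has infinitely many $k$-points. By [Po, 1.1], it is equivalent to ask that every $k$-scheme of finite type with a $k((\tau))$-point have a $k$-point. Algebraically closed fields are large. By the implicit function theorem, so are Laurent series fields and all local fields, including $\mathbb R$ and $\mathbb C$.

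THEOREM 1.3 ([Ko2, 1.4 and 1.10]). *Suppose that $K$ is a local field, or any large field, and that the smooth proper $K$-variety $X$ becomes separably rationally connected over $\bar K$. Then each $x\in X(K)$ equals $f(\infty)$ for some very free curve $f:\mathbb P^1_K\to X$.*

The case $K=\bar K$ is older ([Ko-Mi-Mo], [Ko1, IV.3.9]) and is the starting point of [Ko2].

PROPOSITION 1.4. *Over an algebraically closed field, every point of a smooth proper separably rationally connected variety lies on a very free curve.*

Sections 2 and 3 deduce (1.3) from (1.4). Section 4 reproves (1.4) by the same method, so that no part of the argument depends on comb smoothing. A reader who grants (1.4) can omit it.

1.5. The earlier proofs known to me all smooth a comb; see [Ko2], [Ar-Ko, §9], [Ko3], [Ko4, §6] and [Wi]. One attaches the conjugates of a very free curve to a line and descends this nodal curve to $K$. One then proves a vanishing theorem on it, deforms it in a moduli space that allows singular curves, and obtains ampleness by semicontinuity.

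The proof below has none of these steps. Take a family $G(v,w)$ of curves through $x$, where $w\in\mathbb P^1$ and $v$ is the velocity at $x$. It is defined over some extension $L=K[t]/(m)$. The curve we want is
$$f(t)=G\bigl(\nu(t),\,\epsilon/m(t)\bigr).$$
A one-line recursion chooses $\nu$ so that every coefficient of the expansion in $\epsilon$ is a pure principal part at $m=0$. Principal parts are rational functions over $K$, so $L$ disappears. A Liouville-type lemma shows that $f$ is rational, and differentiating $f$ shows that it is very free. The only deformation theory needed is the basic fact (3.1) about maps from a fixed $\mathbb P^1$.

*Remark* 1.6. The idea of placing an $L$-curve at a closed point of $\mathbb P^1_K$ with residue field $L$ is Kollár's. Inserting a sphere by a substitution $w=\epsilon/t$ is the grafting of Donaldson and Gournay [Go]. The closest method is that of Du, Guo and Xie [Du-Gu-Xi], who prove analytic approximation theorems over $\mathbb C$ using families with prescribed first jets, Laurent splitting and a contraction. See [Wu] for a real version, and [Be, 1.5.5] for the use of $g(w^2)$ to reach velocity zero. Lemma (2.3) is a variant of the intersection property in field patching [Ha-Ha, §4.2]. Section 4 borrows from [Xu-Xu] the device of letting the far end of the inserted curve specialize to a prescribed point.

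## 2. Power series lemmas

2.1. Let $K$ be any field and $m\in K[t]$ a monic irreducible polynomial. Set
$$A=\varprojlim K[t]/(m^k),\qquad E=A[1/m],\qquad B=\{\,b\in K[t,1/m] : b(\infty)=0\,\}.$$
Then $A$ is a complete discrete valuation ring with fraction field $E$, and $B$ is a $K$-subspace closed under multiplication. Since $A/(m^k)=K[t]/(m^k)$, every element of $E$ has a unique principal part $p/m^k\in B$, with $\deg p<k\deg m$. Thus
$$E=A\oplus B,\qquad A\cap K[t,1/m]=K[t].$$

Let $s=(\epsilon,a_1,\dots,a_n)$ be variables, let $a=(a_1,\dots,a_n)$, and let $F$ be the fraction field of $K[[s]]$. We compute in the fraction field of $E[[s]]$. It contains $K[[s]][t]$, and hence $F(t)$. Write $[\ \ ]_+:E[[s]]\to A[[s]]$ for the coefficientwise projection with kernel $B[[s]]$.

Finally, let $v=(v_1,\dots,v_n)$ and $w$ be further variables.

LEMMA 2.2. *For every $\phi\in E[[v,w]]^n$ there is a $\nu\in a+\epsilon A[[s]]^n$ such that*
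$$\nu+\frac{\epsilon}{m}\,\phi\Bigl(\nu,\frac{\epsilon}{m}\Bigr)\ \in\ a+\epsilon B[[s]]^n .$$

*Proof.* It suffices to solve
$$\nu=a-\epsilon\,\bigl[m^{-1}\phi(\nu,\epsilon/m)\bigr]_+ .$$
If two values of $\nu$ agree modulo $\epsilon^k$, the right-hand sides agree modulo $\epsilon^{k+1}$. So iteration from $\nu=a$ converges $\epsilon$-adically to a solution. □

LEMMA 2.3. *Let $\beta\in B[[s]]$. Suppose that $q\beta\in A[[s]]$ for some $q\in A[[s]]$ whose constant term $q_0\in A$ is nonzero. Then $\beta$ lies in $F(t)$ and vanishes at $t=\infty$.*

*Proof.* The Noetherian ring $N=A[[s]]/(q)$ is $(s)$-adically complete, and $N/(s)N=A/(q_0)$ has finite dimension over $K$. By Nakayama's lemma for complete rings [Mat, 8.4], $N$ is finite over $K[[s]]$. So $t\in N$ is integral over $K[[s]]$. In other words, $q$ divides some monic $Q\in K[[s]][t]$, and therefore $Q\beta\in A[[s]]$.

Each coefficient of $Q\beta$ now lies in $A\cap K[t,1/m]=K[t]$. Its degree is less than $\deg Q$, because the coefficients of $\beta$ vanish at $\infty$. Thus $Q\beta$ is a polynomial in $K[[s]][t]$ of degree less than $\deg Q$. □

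## 3. Proof of the main theorem

3.1. We recall one standard fact. If $H^1(\mathbb P^1,g^*T_X)=0$, then $\operatorname{Hom}(\mathbb P^1,X)$ is smooth at $g$, with tangent space $H^0(\mathbb P^1,g^*T_X)$ [Ko1, II.1.7]. Consequently, if $D\subset\mathbb P^1$ is an effective divisor with $H^1(\mathbb P^1,g^*T_X(-D))=0$, then the restriction map
$$\operatorname{Hom}(\mathbb P^1,X)\to\operatorname{Hom}(D,X)$$
is smooth at $g$, since its target is smooth and its differential is onto. (For nonprojective $X$, regard $\operatorname{Hom}(\mathbb P^1,X)$ as an algebraic space [Art, §6] and work in an étale chart.)

Fix $x\in X(K)$ and local parameters $\xi=(\xi_1,\dots,\xi_n)$ at $x$. They identify $\widehat{\mathcal O}_{X,x}$ with $K[[\xi]]$ and $T_xX$ with $\mathbb A^n$. Keep the notation of (2.1), put $\Lambda=A[[v]][1/m]$, and use $w$ as the coordinate on $\mathbb P^1_\Lambda$.

The main step is valid over an arbitrary field $K$.

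PROPOSITION 3.2. *Let $G:\mathbb P^1_\Lambda\to X$ be a $K$-morphism with value $x$ and derivative $v$ at $w=0$. Then there are $\nu\in a+\epsilon A[[s]]^n$ and a very free curve $f:\mathbb P^1_F\to X$ such that*

1. *$f(\infty)=x$, and*
2. *$f(t)=G(\nu,\epsilon/m)$, as points of $X$ over the fraction field of $A[[s]]$.*

*Proof.* By assumption, the Taylor expansion of $G^*\xi$ at $v=w=0$ has the form
$$G^*\xi=w\bigl(v+w\,\phi(v,w)\bigr),\qquad \phi\in E[[v,w]]^n.$$
Take $\nu$ from (2.2), and let $\theta:E[[v,w]]\to E[[s]]$ be the substitution $v=\nu$, $w=\epsilon/m$. Put $\rho=\theta\circ G^*:\mathcal O_{X,x}\to E[[s]]$ and $h=\rho(\xi)$. As $1/m\in B$, the choice of $\nu$ gives
$$h\in B[[s]]^n,\qquad h\equiv \epsilon a/m \pmod{\epsilon^2}. \tag{$*$}$$

Let $\psi\in\mathcal O_{X,x}$ vanish at $x$. Then $\rho(\psi)$ is a power series in $h$ with coefficients in $K$ and no constant term, so $\rho(\psi)\in B[[s]]$. On the other hand, $G^*\psi$ is a rational function regular at $v=w=0$, so
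$$G^*\psi=p/q,\qquad p,q\in A[[v]][w],\quad q(0,0)\neq0 .$$
If $e$ bounds the degrees of $p$ and $q$ in $w$, then $m^e\theta(p)$ and $m^e\theta(q)$ lie in $A[[s]]$. The latter has constant term $m^eq(0,0)\ne0$. By (2.3), $\rho(\psi)$ lies in $F(t)$ and vanishes at $\infty$.

Thus $\rho$ is a local $K$-homomorphism $\mathcal O_{X,x}\to\mathcal O_{\mathbb P^1_F,\infty}$. It defines a rational map $f$ satisfying (1) and (2). Since $X$ is proper, $f$ is a morphism.

It remains to prove ampleness. The derivation $\partial_j=\partial/\partial a_j$ preserves $F$ and kills $K[t]$, so it acts on the structure sheaf of $\mathbb P^1_F$. The $K$-derivation $\partial_j\circ f^*$ is therefore a global section $\sigma_j$ of $f^*T_X$. Near $\infty$, its components in the frame $\partial/\partial\xi_i$ are the $\partial_jh_i$. These vanish at $\infty$, because the $h_i$ do and $\partial_j(1/t)=0$. By $(*)$,
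$$\det(\partial_jh_i)\equiv(\epsilon/m)^n\pmod{\epsilon^{n+1}},$$
so the $\sigma_j$ span $f^*T_X$ generically. Hence every summand $\mathcal O(d_i)$ of $f^*T_X$ has a nonzero section vanishing at $\infty$, and $d_i\geq1$. □

3.3. If $K$ is large, such a curve can be specialized to $K$. Indeed, $f$, the equality $f(\infty)=x$ and an isomorphism $f^*T_X\cong\bigoplus\mathcal O(d_i)$ are all defined over a finitely generated $K$-algebra
$$R\subset F\subset K((a_1))\cdots((a_n))((\epsilon)).$$
Applying (1.2) once for each variable gives a $K$-point of $\operatorname{Spec}R$. The fiber of $f$ at this point is a very free $K$-curve sending $\infty$ to $x$.

3.4. *Proof of* (1.3). Let $M$ be the space of very free curves sending $0$ to $x$. By (3.1) with $D=2[0]$, the derivative at $0$ is a smooth $K$-morphism $M\to T_xX=\mathbb A^n$. By (1.4) there is a $g\in M(\bar K)$, and $g(w^2)$ lies in the fiber over the origin. This fiber is smooth and nonempty, so it has a point over a finite separable extension $L=K[t]/(m)$.

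By smoothness, that point extends to an $L[[v]]$-point of $M$ with derivative $v$. Hensel's lemma gives a $K$-embedding $L\subset A$, and so $L[[v]]\subset\Lambda$. Now apply (3.2) and (3.3). □

## 4. Proof of the geometric case

4.1. *Proof of* (1.4). We use only (3.1)–(3.3). Let $K$ be algebraically closed and let $z\in X(K)$ be the given point. We may assume that $\dim X\geq1$. Choose any very free curve $g$ and set $x=g(0)$. Take $m=t$, so that $A=K[[t]]$ and $E=K((t))$.

For the curve $g(w^2)$ all $d_i$ are at least $2$, so (3.1) applies with $D=2[0]+[\infty]$. Among the morphisms sending $0$ to $x$, this curve therefore has an affine neighborhood $M$ on which
$$M\to T_xX\times X,\qquad \gamma\mapsto(\gamma'(0),\gamma(\infty))$$
is smooth. The image is open and meets $\{0\}\times X$. Choose an irreducible curve $C\subset X$ through $z$ such that $\{0\}\times C$ meets the image. Its generic point lifts to $M$ over a finite extension of $K(C)$. Completing at a place above $z$, we obtain a point $y\in X(A)$ which reduces to $z$, and an $E$-point of $M$ above $(0,y)$.

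By the implicit function theorem over $E$, this point extends to a lifting of $v\mapsto(v,y)$ to $M$, given by power series in $v$ that converge near $0$. For large $N$, replacing $v$ by $t^Nv$ puts these series in $\Lambda$. If we also replace $w$ by $t^{-N}w$, we get $G:\mathbb P^1_\Lambda\to X$ with
$$G|_{w=0}=x,\qquad \partial_wG|_{w=0}=v,\qquad G|_{w=\infty}=y .$$
Set $u=1/w$. The rescaling $(v,u)\mapsto(tv,tu)$ preserves these three conditions.

Let $V$ be an affine neighborhood of $z$, with coordinate ring generated by functions $\psi_1,\dots,\psi_r$ vanishing at $z$. The morphism $G$ sends the point $v=u=0$ to $y\in V(A)$. So there are $q,p_i\in\Lambda[u]$ such that $G$ maps $\{q\ne0\}$ into $V$ and
$$G^*\psi_i=p_i/q,\qquad q(0,0)=1,\qquad p_i(0,0)=\psi_i(y)\in tA .$$
Each rescaling multiplies every nonconstant monomial in $v,u$ by a positive power of $t$. The coefficients of $q$ and the $p_i$ have bounded denominators, so after finitely many rescalings
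$$p_i,\ q-1\ \in\ tA[[v]][u].$$

Let $f$ be the very free curve that (3.2) attaches to this $G$. By (3.2.2), it arises from the substitution $v=\nu$, $u=t/\epsilon$. This substitution sends $p_i$ and $q-1$ into
$$tK[[t,s]][1/\epsilon]\subset tF[[t]].$$
Hence every $f^*\psi_i\in F(t)$ vanishes at $t=0$, which means that $f(0)=z$. Specializing as in (3.3), with this equality included in the data, gives a very free $K$-curve through $z$. □
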